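\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Gauss operators and field dependent residual gauge transformations\\ in Yang-Mills theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A gauge fixing may leave a residual group of local gauge transformations unbroken. Bucciotti and Strocchi showed that in the non-abelian case this conflicts with Lorentz covariance, for gauge fixings of first order in the derivatives and gauge parameters which do not depend on the fields. Here the parameters are arbitrary local functions of the fields, in the sense of formal power series.

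We consider local, translation invariant and deterministic gauge fixings which preserve a semisimple global gauge group, with any auxiliary fields and any number of derivatives. We prove that, for a localized residual parameter, each branch of the dispersion relation through zero momentum is a hyperplane, as in the axial gauges. Lorentz covariance is not assumed. If it holds, only massive branches can remain, and an example shows that they do occur.

For the covariant gauge conditions $\partial^\mu A_\mu+O(A^2)=0$ and a simple group, we find all the local residual parameters built from the potential and the ghost: they give the global and the BRST transformations. Moreover, to first order in the Nakanishi-Lautrup field, no local redefinition turns it into a free field.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, the \textit{global gauge group}, and $\g$ its Lie algebra. An infinitesimal \textit{local gauge transformation} acts on the potential as
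\be\label{eq:gauge}
\delta A_\mu=D_\mu\eps=\partial_\mu\eps+[A_\mu,\eps].
\ee
A deterministic time evolution, and hence a quantization, is obtained by adding a gauge fixing to the invariant Lagrangian. The Local Gauss Law then acquires an extra term,
\be
J_\mu=\partial^\nu F_{\nu\mu}+G_\mu ,
\ee
where $J_\mu$ is the Noether current of $G$ and $G_\mu$ is the \textit{Gauss operator} \cite{FS16,BS}.

Some of the transformations (\ref{eq:gauge}) may survive the gauge fixing. In the Feynman gauge of Quantum Electrodynamics they are those with $\square\eps=0$, and $G_\mu$ is the gradient of a free field. In the temporal gauge of a Yang-Mills theory they are the time independent ones. In both cases they are generated by the Gauss operator \cite{FS23}.

Bucciotti and Strocchi \cite{BS} asked whether a suitable gauge fixing can reproduce the structure of the Feynman gauge in the non-abelian case. They considered Lorentz and $G$ invariant functions of $A_\mu$, of Nakanishi-Lautrup fields and of their first derivatives, and took $\eps$ to be a numerical function with compact support in space. Their answer is negative: the residual parameters would have to solve the wave equation, and the commutator of two solutions is in general not a solution.

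This argument leaves out the parameters which depend on the fields. In the non-abelian case these are the natural candidates, since a gauge condition is preserved when $\eps$ solves the Faddeev-Popov equation, which contains $A_\mu$. The argument does not extend to them, because the parameter of a commutator acquires the terms $\delta_1\eps_2-\delta_2\eps_1$, which might compensate the offending product.

Field dependent solutions do exist. In the Landau gauge one has
\be\label{eq:hata}
\eps=b_\mu x^\mu-\square^{-1}[A^\mu,b_\mu]+\dots,
\ee
which enters the discussion of confinement \cite{Hata,CG}, but is not local. The BRST transformations have the local parameter $\eps=c$, the ghost field. Locality is what allows a transformation to act on the local field algebra, and in perturbation theory local composite fields are available. The question is therefore \textit{whether some gauge fixing admits residual transformations whose parameters are local functions of the fields}.

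For the linear covariant gauges the absence of a residual invariance of the local fields is regarded as well known, see e.g.\ \cite{Com}, and the point symmetries of the Yang-Mills equations in the Lorenz gauge are studied in \cite{Mar}. The generalized symmetries of the equations without gauge fixing are classified in \cite{Torre,Poh}; there every local parameter is allowed, so that those results do not say which ones survive. Related obstructions are known for non-abelian dipole charges on a lattice, which force subsystem symmetries \cite{Glo}, and coordinate dependent symmetries of Goldstone fields are analyzed in \cite{BB}. We know of no result covering arbitrary gauge fixings and local field dependent parameters.

The purpose of this paper is to provide such a result. Theorem 1 holds for any number of derivatives and any auxiliary fields, and it does not assume Lorentz covariance. It shows that the obstruction comes from the curvature of the dispersion relation of the gauge modes: a branch through zero momentum can support a localized residual transformation only if it is a hyperplane. The light cone of \cite{BS} is one of the excluded cases. Massive branches, instead, become possible once the parameters depend on the fields.

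For the covariant gauge conditions with linear part $\partial^\mu A_\mu$, Theorem 2 gives a complete classification, with no condition of localization. It shows that the operator $\square^{-1}$ in Eq.~(\ref{eq:hata}) cannot be removed by any non-linear change of the gauge condition, and it characterizes the BRST transformations. The same method applies to the Gauss operator (Theorem 3).

As in \cite{BS}, the analysis concerns the classical field equations, i.e.\ the tree approximation of a perturbative quantization. For Theorems 2 and 3 we use the multi-wave solutions of \cite{BG,RS}, and reasoning borrowed from the soft photon and Coleman-Mandula theorems \cite{Wei,CM}, applied to three-point vertices at complex momenta as in \cite{BC}.

\section{Residual gauge transformations in Yang-Mills theories}

We work in four dimensional Minkowski space. All the fields other than $A_\mu$ (matter, Nakanishi-Lautrup and ghost fields, finite in number) are denoted by $\phi$.

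A \textit{local function} is a formal series $\Phi=\sum_{n\ge0}\Phi_n$, where $\Phi_n$ is a homogeneous polynomial of degree $n$ in the fields and in finitely many of their derivatives, with smooth functions of $x$ as coefficients. The number of derivatives may grow with $n$. The total derivative is $\partial_\mu$, whereas $\bar\partial_\mu$ acts only on the coefficients. Given field equations $\E=0$, we write $\Phi\approx0$ if, up to terms of arbitrarily high degree, $\Phi$ is a finite combination with local coefficients of the components of $\E$ and of their derivatives. Complex coefficients are allowed, and plane waves are written as $e^{k\cdot x}$, $k\in\Cc^4$.

We consider gauge fixed equations with the following properties:
\begin{enumerate}[i)]
\item \textit{locality and translation invariance}: $\E$ consists of finitely many local functions with constant coefficients, and $\E_0=0$;
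\item \textit{unbroken global group}: $G$ acts linearly on $\phi$ and on the components of $\E$, and $\E$ is covariant;
\item \textit{determinism}: the linearized equations $\E_1=0$ have no non-zero smooth solution of compact support in spacetime.
\end{enumerate}
The last property is a weak form of uniqueness for the Cauchy problem.

A \textit{residual transformation} is given by local functions $\eps$, $\chi$ such that
\be\label{eq:res}
\delta A_\mu=D_\mu\eps,\quad \delta\phi=\chi,\quad \chi_0=0,\quad \delta\E\approx0 .
\ee
The condition $\chi_0=0$ holds for the ordinary gauge transformations of fields in linear representations; otherwise $\chi$ is unrestricted. Invariance of a Lagrangian implies $\delta\E\approx0$, but is not required.

The residual transformations form a vector space, stable under $\bar\partial_\mu$ by i) and under $G$ by ii). These operations change the field independent part $\eps_0(x)$ into $\partial_\mu\eps_0$ and $\Ad_g\eps_0$.

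\subsection{Constraints on localized gauge parameters}

We say that $\eps_0$ is \textit{localized} if its support meets each slab $|x^0|\le T$ in a compact set. No such condition is imposed on the coefficients of $\eps_n$, $n\ge1$.

Let $\E_1(k)$ be the polynomial matrix of the linearized equations. If it annihilated a polynomial vector $v(k)\ne0$, then $v(\partial)$ applied to a test function would violate iii). Hence $\E_1(k)$ is generically injective, and by Cramer's rule
\[
T(k)\,\E_1(k)=\Delta(k)\,\mathbf 1
\]
for a polynomial matrix $T$ and a polynomial $\Delta\ne0$. Let $f$ be the $\g$-valued local function formed by the components of $T(\partial)\E$ which correspond to $A_0$. Its linear part is $f_1=\Delta(\partial)A_0$, so that for a pure gauge potential $A_\mu=\partial_\mu\eta$
\be\label{eq:Q}
f_1(\partial\eta)=Q(\partial)\eta,\qquad Q(k)=k_0\,\Delta(k)\ne0 .
\ee
A residual transformation satisfies $\delta f\approx0$, which at degree zero gives $Q(\partial)\eps_0=0$.

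For localized $\eps_0\neq0$, the polynomials $h$ with $h(\partial)\eps_0=0$ are the multiples of a single one. Indeed, let $h$ be the greatest common divisor of two of them, $h_1$ and $h_2$. By the Euclidean algorithm in $k_0$, the ideal generated by $h_1/h$ and $h_2/h$ contains a non-zero polynomial in the space components of $k$ alone. This annihilates the localized function $h(\partial)\eps_0$, which therefore vanishes, by Fourier transformation in space.

Thus $\eps_0$ obeys a \textit{minimal equation} $m(\partial)\eps_0=0$. The irreducible factors of $m$ define the branches of its dispersion relation.

\medskip
\noindent\textbf{Theorem 1.} \textit{Let $\g$ be semisimple and let i)--iii) hold. If a residual transformation has a localized field independent part $\eps_0\neq0$, then every irreducible factor $w$ of $m$ with $w(0)=0$ is linear, $w(k)=n\cdot k$.}
\medskip

We divide the proof into four steps. Let $w$ be an irreducible factor of $m$, and $W\subset\Cc^4$ the hypersurface $w=0$.

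\smallskip
\noindent 1) \textit{Reduction to one branch.} By applying $(m/w)(\bar\partial)$ we get a residual transformation whose field independent part is non-zero and annihilated by $w(\partial)$. Let $u(x)$ be one of its non-zero components, along a basis vector of a simple ideal $\mathfrak s$. The polynomials which annihilate $u$ are the multiples of $w$.

The complexified simple ideals are inequivalent irreducible representations of $G$, so that the operators $\Ad_g$ span all the block diagonal matrices. Hence \textit{for every $Y\in\mathfrak s$ there is a residual transformation with $\eps_0=uY$}.

At degree zero, $\delta\E\approx0$ says that $A_\mu=Y\partial_\mu u$, $\phi=0$ solves the linearized equations. The polynomials which act on $u$ in these equations are then divisible by $w$. Therefore the waves
\be\label{eq:pure}
A_\mu=X\,p_\mu e^{p\cdot x},\quad\phi=0,\qquad X\in\mathfrak s,\ p\in W,
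\ee
solve the linearized equations too.

\smallskip
\noindent 2) \textit{The equation of degree one.} Let
\[
b(A,A')=f_2(A+A')-f_2(A)-f_2(A'),
\]
at $\phi=0$. Since $\chi_0=0$ and $f_1$ does not contain $\phi$, the part of degree one of $\delta f\approx0$ gives
\be\label{eq:deg1}
f_1\big(\partial\eps_1+[A,\eps_0]\big)+b(A,\partial\eps_0)=0
\ee
on the waves (\ref{eq:pure}). For arbitrary $p,k$ define the polynomial $V$ by
\begin{align*}
V(X,p;Y,k)\,e^{(p+k)\cdot x}={}&f_1\big([X,Y]\,p\,e^{(p+k)\cdot x}\big)\\
&+b\big(Xp\,e^{p\cdot x},Yk\,e^{k\cdot x}\big).
\end{align*}
The symmetry of $b$ and Eq.~(\ref{eq:Q}) yield
\be\label{eq:anti}
V(X,p;Y,k)-V(Y,k;X,p)=Q(p+k)\,[X,Y].
\ee
This is the only information on the interaction which we need.

Fix $X,Y\in\mathfrak s$ and the transformation with $\eps_0=uY$. By locality, the value of $\eps_1$ on the wave (\ref{eq:pure}) is a finite sum
\[
e^{p\cdot x}\sum_i\pi_i(p)\,a_i(x),
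\]
with polynomials $\pi_i$, which we take linearly independent on $W$. They satisfy $\pi_i(0)=0$, since $\eps_1$ depends on the wave through $A_\mu$, which carries a factor $p_\mu$. Eq.~(\ref{eq:deg1}) becomes, for $p\in W$,
\be\label{eq:main}
Q(\partial+p)\sum_i\pi_i(p)\,a_i+V(X,p;Y,\partial)\,u=0 .
\ee

\smallskip
\noindent 3) \textit{Elimination of the functions $a_i$.} From now on suppose that $0\in W$ and that $W$ is not a hyperplane.

Then $Q(k+p)$ does not vanish identically on $W\times W$. Otherwise the Zariski closure of $W+W$ would be a proper irreducible variety containing the hypersurface $W$, and so equal to $W$. Being stable under addition, $W$ would contain the positive integer multiples of its points, hence all their complex multiples, and it would be a linear subspace.

Consider one colour component of Eq.~(\ref{eq:main}). Let $\mathcal N$ be the $\Cc[k]$-module generated by $u$ and the $a_i$, with $k$ acting as $\partial$, modulo the submodule generated by $u$. We claim that its localization at the prime ideal $(w)$ is zero.

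If it is not, Nakayama's lemma gives a non-zero $\Cc[k]$-linear map $\lambda$ from $\mathcal N$ to the field $\Cc(W)$ of rational functions on $W$. By Eq.~(\ref{eq:main}),
\[
Q(k+p)\sum_i\pi_i(p)\,\lambda(a_i)=0,\qquad p\in W .
\]
For $p$ in a dense subset of $W$ the first factor is a non-zero element of $\Cc(W)$. The independence of the $\pi_i$ then gives $\lambda(a_i)=0$ for all $i$, a contradiction.

Hence there are a polynomial $h$, not divisible by $w$, and vector valued polynomials $\gamma_i$, such that $h(\partial)a_i=\gamma_i(\partial)u$. We apply $h(\partial)$ to Eq.~(\ref{eq:main}) and recall that $u$ is annihilated only by the multiples of $w$. With $r_i=\gamma_i/h$, this gives the identity of rational functions on $W\times W$
\be\label{eq:sep}
-\frac{V(X,p;Y,k)}{Q(p+k)}=\sum_i\pi_i(p)\,r_i(k).
\ee

\smallskip
\noindent 4) \textit{Exchange of the two waves.} The same argument with $X$ and $Y$ interchanged gives polynomials $\pi'_j$, independent on $W$ and vanishing at $0$, and rational functions $r'_j$. By Eqs.~(\ref{eq:anti}) and (\ref{eq:sep}),
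\be\label{eq:contr}
\sum_j\pi'_j(k)\,r'_j(p)-\sum_i\pi_i(p)\,r_i(k)=[X,Y].
\ee
Choose points $p_l\in W$, where the $r'_j$ are regular, so that the square matrix $\pi_i(p_l)$ is invertible. Then Eq.~(\ref{eq:contr}) expresses each $r_i$ as a linear combination of $1$ and of the $\pi'_j$. Thus the $r_i$ are polynomials on $W$, and so are the $r'_j$, for the same reason.

We may therefore put $p=k=0$ in Eq.~(\ref{eq:contr}), and obtain $[X,Y]=0$ for all $X,Y\in\mathfrak s$. This is impossible, and Theorem 1 is proved.

\subsection{Covariant, temporal and axial gauges}

Let $\Sigma$ be the set of momenta $k$ for which $A_\mu=Xk_\mu e^{k\cdot x}$, $\phi=0$ solves the linearized equations for some $X\neq0$. It is an algebraic set, contained in $Q=0$. By step 1), every branch $W$ of a localized $\eps_0$ lies in $\Sigma$, and is therefore one of its irreducible components. A connected group which preserves $\Sigma$ then preserves $W$.

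An irreducible hypersurface invariant under the Lorentz group is a quadric $k^2+\mu^2=0$, $\mu^2\in\Cc$, and the only rotation invariant hyperplane through the origin is $k_0=0$. We say that the gauge modes have \textit{no mass scale} if $\Sigma$ is a cone; in this case all its components contain the origin. Theorem 1 thus has the following consequences, for a localized $\eps_0$:
\begin{enumerate}[a)]
\item \textit{if the equations are Lorentz covariant, $m$ is a product of factors $k^2+\mu^2$ with $\mu^2\neq0$; in particular $\square^r\eps_0=0$ implies $\eps_0=0$;}
\item \textit{if the gauge modes have no mass scale, $\eps_0$ obeys an equation of the axial type,}
\[
(n_1\cdot\partial)\cdots(n_r\cdot\partial)\,\eps_0=0;
\]
\item \textit{if they have no mass scale and the equations are rotation covariant, $\eps_0$ is a polynomial in time.}
\end{enumerate}

For $\eps=\eps_0$ and $r=1$, a) is the obstruction found in \cite{BS}. Statement b) also excludes non-covariant wave equations, such as $\partial_0^2\eps_0=v^2\nabla^2\eps_0$ with $v\ne0$. Every real hyperplane with $n^0\ne0$ does occur, in the gauge $n\cdot A=0$, and by c) rotations single out the branch $k_0=0$ of the temporal gauge.

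The conditions $w(0)=0$ and $\chi_0=0$ cannot be dropped. To see this, introduce an adjoint scalar $\varphi$ of the Stueckelberg type, and define $A'_\mu$ by
\[
A_\mu=U^{-1}A'_\mu U+U^{-1}\partial_\mu U,\qquad U=e^{\varphi}.
\]
Add to the Yang-Mills Lagrangian
\[
\langle B,\partial^\mu A'_\mu\rangle+\tfrac12\langle\partial^\mu\varphi,\partial_\mu\varphi\rangle-\tfrac12\mu^2\langle\varphi,\varphi\rangle ,
\]
where $\langle\,,\rangle$ is an invariant scalar product. In the variables $A',B,\varphi$ this is the Landau gauge together with a free field, so that i)--iii) and Lorentz covariance hold.

For any solution of $(\square+\mu^2)u=0$, the shift $\delta\varphi=u$ at fixed $A'$ and $B$ is a symmetry. It acts on $A_\mu$ as in Eq.~(\ref{eq:gauge}), with the local parameter
\[
\eps=U^{-1}\delta U=u-\tfrac12[\varphi,u]+\dots
\]
For $\mu=0$ this is an example with $m=k^2$ and $\chi_0\ne0$. For $\mu\neq0$ we may replace $\varphi$ by the variable $\varphi+\mu^{-2}\partial^\mu A_\mu$, whose variation has no field independent part, and Eq.~(\ref{eq:res}) holds with $m=k^2+\mu^2$.

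Hence, \textit{with field dependent parameters, Lorentz covariance does not exclude all the localized residual transformations; it excludes the massless ones}.

\subsection{Covariant gauge conditions and the ghost vertex}
\label{sec:C}

Theorem 1 says nothing about parameters like (\ref{eq:hata}), which are not localized, or like $\eps=c$, which have $\eps_0=0$. We now classify all the parameters for the pure Yang-Mills theory with $\g$ simple, in the gauges
\be\label{eq:f}
f(A)=\partial^\mu A_\mu+O(A^2)=0 .
\ee
From here on $f$ is any $\g$-valued local function of this form, with constant coefficients, which is a Lorentz scalar and is $G$ covariant. The Faddeev-Popov operator is defined by $M\eps=\delta f$, with $\delta$ as in Eq.~(\ref{eq:gauge}), so that $M=\square+O(A)$.

Take the gauge fixing
\be\label{eq:LGF}
\mathcal L_{GF}=\langle B,f\rangle+\tfrac12\xi\langle B,B\rangle
\ee
and the ghost term $\langle\bar c,Mc\rangle$. The solutions with $B=\bar c=0$ are those of
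\be\label{eq:sys}
D^\nu F_{\nu\mu}=0,\qquad f=0,\qquad Mc=0,
\ee
and $\approx$ now refers to these equations. The gauge condition is preserved if and only if $M\eps\approx0$.

\medskip
\noindent\textbf{Theorem 2.} \textit{A local function $\eps$ of $x$, $A$ and $c$ satisfies $M\eps\approx0$ if and only if}
\[
\eps\approx Y+\kappa\,c,
\]
\textit{with constant $Y\in\g$ and $\kappa$.}
\medskip

These are solutions, since $MY=[f,Y]$. The converse is proved in the next subsection, by using four preliminary facts.

Let $Z$ be the irreducible variety of the pairs $(p,e)$ of complex vectors with $p^2=p\cdot e=0$. The \textit{free waves} are the gluon waves $A_\mu=Xe_\mu e^{p\cdot x}$, $(p,e)\in Z$, and the ghost waves $c=Ye^{p\cdot x}$, $p^2=0$. A local function of degree $n$ is evaluated on $n$ free waves by polarization.

\smallskip
\noindent\textit{The vertex.} Let $b$ be the polarization of $f_2$, as before. By Lorentz invariance, its value on two gluon waves $(X,p,e)$, $(Y,k,e')$ is a combination of
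\[
e\cdot e',\qquad(e\cdot k)(e'\cdot p),\qquad\det(e,e',p,k),
\]
with coefficients polynomial in $p\cdot k$. Since $b$ is symmetric, the coefficients may be taken symmetric in $X,Y$.

The part of $M\eta$ linear in $A$ is $\partial^\mu[A_\mu,\eta]+b(A,\partial\eta)$. By putting $e'=k$, we find that for the gluon wave $(X,p,e)$ and $\eta=Ye^{k\cdot x}$, $k^2=0$, its amplitude is
\be\label{eq:vertex}
(e\cdot k)\,\big[\rho(X)+2(p\cdot k)\,\tau(X;p\cdot k)\big]Y .
\ee
Here $\tau$ is a polynomial and
\[
\rho(X)=\ad X+\sigma(X),\qquad\sigma(X)Y=\sigma(Y)X .
\]
In particular,
\be\label{eq:rho}
\rho(X)Y-\rho(Y)X=2[X,Y],
\ee
so that the ranges of the operators $\rho(X)$ span $\g$.

By a theorem of Kostant \cite{Kos}, the $G$ covariant polynomial maps $\g\to\g$ are combinations, with invariant coefficients, of the gradients of invariant polynomials. As there is no linear invariant, $\sigma(X)X$ is the gradient of a cubic invariant. Hence, for real $X$, $\sigma(X)$ is a symmetric operator. It commutes with the antisymmetric operator $\ad X$ by covariance, so that $\rho(X)$ is normal.

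We shall use the following fact: if $N_1,N_2$ are normal matrices and $N_1C=CN_2$, then $N_1^*C=CN_2^*$. (Take a polynomial which acts as complex conjugation on both spectra.)

\smallskip
\noindent\textit{Multi-wave solutions.} Take $n$ free waves and parameters $\lambda_i$ with $\lambda_i^2=0$, anticommuting for the ghost waves. For a non-empty subset $S$ of the indices put $\lambda_S=\prod_{i\in S}\lambda_i$ and $p_S=\sum_{i\in S}p_i$. Assume the generic condition $p_S^2\ne0$ for $|S|\ge2$. Then Eqs.~(\ref{eq:sys}) have a unique solution
\[
A=\sum_S\lambda_SA_S\,e^{p_S\cdot x},\qquad c=\sum_S\lambda_Sc_S\,e^{p_S\cdot x},
\]
with the given waves as its terms with $|S|=1$.

In fact, the $\lambda_S$ components of the equations are
\begin{gather*}
p_S^2A_S-p_S\,(p_S\cdot A_S)+I_S=0,\\
p_S\cdot A_S+j_S=0,\qquad p_S^2c_S+l_S=0,
\end{gather*}
where $I_S,j_S,l_S$ are determined by the proper subsets of $S$. The identity $D^\mu D^\nu F_{\nu\mu}=0$ gives $p_S\cdot I_S=0$ by induction, and the solution is
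\be\label{eq:BG}
p_S^2A_S=-I_S-p_S\,j_S,\qquad p_S^2c_S=-l_S .
\ee
A local function $\Phi\approx0$ vanishes on all these solutions.

\smallskip
\noindent\textit{Completeness of the free waves.} If a homogeneous local function vanishes on the free waves, it is equivalent, under $\approx$, to terms of higher degree.

It suffices to show that it belongs to the ideal of the free equations $\square A_\mu=\partial^\mu A_\mu=\square c=0$. In degree one, a polynomial which vanishes on the cone $p^2=0$ is divisible by $p^2$. If $C^\mu(p)e_\mu$ vanishes on $Z$, then $C^\mu=s\,p^\mu$ on the cone, with $s$ regular away from the origin. The cone is a normal variety of dimension three, so that $s$ is a polynomial there, as required.

The quotient by the free ideal is the graded symmetric algebra over its part of degree one. Since single waves separate the latter, $n$-tuples of waves separate the part of degree $n$. Coefficients which depend on $x$ are treated by expanding in a basis of the quotient.

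\smallskip
\noindent\textit{Polynomial dependence on $x$.} Let $a(x;p,e)$ be a polynomial in $(p,e)\in Z$ with smooth coefficients. \textit{If $(\square+2p\cdot\partial)a$ is of degree zero in $p$, then $a$ is a polynomial in $x$.}

The components $a_j$ of degree $j$ in $p$ satisfy $2p\cdot\partial a_j=-\square a_{j+1}$ for $j\ge0$. By descending induction on $j$, and by taking high derivatives in $x$, it is enough to treat the equation $p\cdot\partial a=0$.

This is a constant coefficient system for a function with values in a finite dimensional space of functions on $Z$. Its symbol is the multiplication by $p\cdot k$, which is injective for every complex $k\neq0$, because $Z$ is irreducible. By the Nullstellensatz, the ideal of its maximal minors contains all the monomials in $k$ of sufficiently high degree. By Cramer's rule the corresponding derivatives of $a$ vanish.

\subsection{Solutions of the equation $M\eps\approx0$}
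\label{sec:D}

The space of solutions is stable under $\bar\partial_\mu$. We determine it in four steps.

\smallskip
\noindent 1) \textit{If $\eps_0=0$ and $\eps_1$ vanishes on the free waves, then $\eps\approx0$.}

Otherwise, by completeness, we may assume that the lowest term $\eps_n$ has $n\ge2$ and a non-zero value $a\,e^{P\cdot x}$ on $n$ free waves, where $P=\sum_ip_i$ and $a$ is a polynomial in the momenta. On the $n$-wave solution, the $\lambda_1\cdots\lambda_n$ component of $M\eps=0$ is
\[
(\square+2P\cdot\partial+P^2)\,a=0 .
\]
The non-zero component of $a$ of highest degree in the momenta is then annihilated by $P^2$. This is impossible, because $P^2\neq0$ for generic null momenta.

\smallskip
\noindent 2) \textit{If $\eps_0=0$ and the amplitudes of $\eps_1$ on the free waves do not depend on $x$, then $\eps\approx\kappa c$.}

We may assume that
\[
\eps_1=C^\mu(\partial)A_\mu+K(\partial)c,
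\]
with constant coefficient matrices acting on $\g$, and we write $C(p,e)=C^\mu(p)e_\mu$. By 1), $\bar\partial_\mu\eps\approx0$, so that the amplitude of $\eps_2$ on two free waves is also independent of $x$.

Take a two-wave solution. Wave 1 has momentum $k$ and colour $Y$, wave 2 is the gluon wave $(X,p,e)$, and $q=k+p$. By Eq.~(\ref{eq:BG}), $q^2A_{12}$ and $q^2c_{12}$ are polynomials in the data of the waves. The $\lambda_1\lambda_2$ component of $M\eps=0$ is thus a polynomial identity, which we may restrict to $q^2=2p\cdot k=0$. There $\eps_2$ drops out, being multiplied by $q^2$, and
\be\label{eq:three}
C^\mu(q)\,(q^2A_{12})_\mu+K(q)\,(q^2c_{12})+R_{12}+R_{21}=0 .
\ee
Here $R_{ij}$ is the vertex (\ref{eq:vertex}) of wave $i$, applied to the value of $\eps_1$ on wave $j$; it is absent if wave $i$ is a ghost. We make three choices of wave 1.

First, let it be a ghost wave. Then $A_{12}=0$ and $q^2c_{12}=-(e\cdot k)\rho(X)Y$. If $p,k$ are linearly independent, we can choose $e\cdot k\ne0$, and Eq.~(\ref{eq:three}) gives
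\be\label{eq:K}
K(k+p)\,\rho(X)=\rho(X)\,K(k).
\ee
By continuity this holds for all $k,p$ in a totally null plane of $\Cc^4$, and every null vector lies in such a plane.

By putting $k=0$, we find that $K(p)-K(0)$ annihilates the ranges of all the $\rho(X)$. Hence $K(p)=K(0)$ on the cone. Moreover, $K(0)$ commutes with $\rho(X)$, therefore with its adjoint, and so with $\ad X$. By Schur's lemma, $K(p)=\kappa\mathbf 1$ on the cone.

Second, let wave 1 be a longitudinal gluon, with polarization $k$. The two-wave solution is then a gauge transform of wave 2, with the ghost solution just considered as parameter. Thus $A_{12}=e\,[X,Y]+q\,c_{12}$, and at $q^2=0$
\[
q^2A_{12}=-q\,(e\cdot k)\,\rho(X)Y .
\]
The term $R_{12}$ is proportional to $k\cdot p$ and vanishes. Hence $C(p,p)$ also satisfies Eq.~(\ref{eq:K}) and is constant on the cone. Since it is zero at $p=0$,
\be\label{eq:long}
C(p,p)=0\ \ \text{for }p^2=0,\qquad C^\mu(0)=0,
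\ee
where the second equation is the part of the first which is linear in $p$.

Third, let wave 1 be a gluon with any polarization $e'$ and $k\neq0$, and let $p=0$, so that $e$ is arbitrary. The quadratic part of $D^\nu F_{\nu\mu}$ is
\[
\partial^\nu[A_\nu,A_\mu]+[A^\nu,\partial_\nu A_\mu-\partial_\mu A_\nu],
\]
which gives
\[
I_{12}=\big(2(e\cdot k)\,e'-(e\cdot e')\,k\big)\,[X,Y].
\]
By Eq.~(\ref{eq:long}), $R_{12}=0$ and the terms of $q^2A_{12}$ proportional to $k$ do not contribute. With $C=C(k,e')$, Eq.~(\ref{eq:three}) reduces to
\[
\rho(X)\,C=2\,C\,\ad X .
\]
Both $\rho(X)$ and $2\ad X$ are normal. By subtracting the corresponding relation for the adjoints, we get $(\ad X)\,C=2\,C\ad X$.

For a commutator $[X,X']$ this relation may be applied either once or twice, which gives
\[
2\,C\ad[X,X']=4\,C\ad[X,X'] .
\]
Since $\g$ is simple, $C=0$. Therefore $\eps_1-\kappa c$ vanishes on the free waves, and $\eps\approx\kappa c$ by 1).

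\smallskip
\noindent 3) \textit{If $\eps_0=0$, then $\eps\approx\kappa c$.}

The amplitudes of $\eps_1$ on the free waves are annihilated by $\square+2p\cdot\partial$, and so they are polynomials in $x$. If their degree is positive, by applying explicit derivatives we may assume that it is one.

Then 2) gives $\bar\partial_\mu\eps\approx\kappa_\mu c$, with $\kappa_\mu$ not all zero. The amplitude on the ghost waves is $\kappa_\mu x^\mu\mathbf 1$ plus a term independent of $x$, and its equation requires $p^\mu\kappa_\mu=0$ for all null $p$. This is a contradiction. Hence the degree is zero and 2) applies.

\smallskip
\noindent 4) \textit{The function $\eps_0$ is constant.}

At degree zero, $\square\eps_0=0$. Let $a\,e^{p\cdot x}$ be the value of $\eps_1$ on the gluon wave $(X,p,e)$, and put
\[
a'=a+\tau(X;p\cdot\partial)\,e\cdot\partial\eps_0 .
\]
By Eq.~(\ref{eq:vertex}), the equation of degree one is
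\be\label{eq:zero}
(\square+2p\cdot\partial)\,a'=-\rho(X)\,e\cdot\partial\eps_0 .
\ee
The right hand side is of degree zero in $p$. Hence $a'$ is a polynomial in $x$, and so is $\rho(X)\partial_\mu\eps_0$ for all $X$ and $\mu$.

By Eq.~(\ref{eq:rho}), the common kernel $\mathfrak n$ of the $\rho(X)$ is an abelian subalgebra. It is $G$ invariant, so that $\mathfrak n=0$ and $\eps_0$ is a polynomial.

If $\eps_0$ is not constant, by differentiating we may assume that $\partial_\mu\eps_0=Y_\mu$, with constant $Y_\mu$ not all zero. By 3), $\bar\partial_\mu\eps-Y_\mu\approx\kappa_\mu c$. Hence $a$ and $a'$ do not depend on $x$, and Eq.~(\ref{eq:zero}) gives $Y_\mu\in\mathfrak n=0$, a contradiction.

Finally, 3) applied to $\eps-\eps_0$ completes the proof of Theorem 2.

\smallskip
The derivation of Eq.~(\ref{eq:zero}) does not use the $G$ covariance of $f$. Therefore, \textit{even if the gauge condition (\ref{eq:f}) breaks $G$, all the localized $\eps_0$ take values in one abelian subalgebra $\mathfrak n$}.

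This bound is attained. Split $A=A^{\mathfrak t}+A^\perp$ with respect to a Cartan subalgebra $\mathfrak t$, and take the maximal abelian gauge
\[
f=\partial^\mu A_\mu+[A^{\mathfrak t}_\mu,A^{\perp\mu}] .
\]
Every $\mathfrak t$-valued solution of $\square\eps=0$ preserves $f=0$.

\subsection{Feynman Gauss operator}

For the gauge fixing (\ref{eq:LGF}), without ghosts, the Gauss operator is proportional to $\partial_\mu B$, up to terms containing $A$. The gauge invariance of the Yang-Mills Lagrangian implies
\be\label{eq:B}
M^\dagger B=0,
\ee
where $M^\dagger$ is the formal adjoint of $M$.

In Quantum Electrodynamics this is $\square B=0$, and the Gupta-Bleuler condition is imposed with the negative frequency part of the free field $B$. In the non-abelian case one may hope to obtain a free field by choosing $f$ suitably and by dressing $B$ with local functions of $A$. We show that this already fails to first order in $B$, where $A$ may be taken to solve the first two of Eqs.~(\ref{eq:sys}).

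\medskip
\noindent\textbf{Theorem 3.} \textit{Let $\approx$ refer to $D^\nu F_{\nu\mu}=0$, $f=0$ and Eq.~(\ref{eq:B}). If a local function $L$ of $x$, $A$ and $B$ is linear in $B$ and $\square L\approx0$, then $L\approx0$.}
\medskip

The preliminaries of Section \ref{sec:C} and step 1) of Section \ref{sec:D} apply with $B$ in place of $c$ and $\square L$ in place of $M\eps$. Suppose that $L\not\approx0$. Then the amplitude $K$ of $L_1$ on the free $B$ waves is a non-zero polynomial in $x$, and by differentiating we may assume that it does not depend on $x$.

At $p\cdot k=0$ the vertex of $M^\dagger$ is obtained from Eq.~(\ref{eq:vertex}) by transposition and by the substitution $k\to-k-p$. It equals $(e\cdot k)\rho'(X)$, with
\[
\rho'(X)=-\rho(X)^T=\ad X-\sigma(X).
\]
The operator $\square$ has no vertex, so that Eq.~(\ref{eq:K}) is replaced by $K(k+p)\rho'(X)=0$. The operators $\rho'(X)$ also satisfy Eq.~(\ref{eq:rho}), and their ranges span $\g$. Hence $K=0$ on the cone, a contradiction.

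\section{Conclusion}

The obstruction of \cite{BS} to a Feynman type quantization of Yang-Mills theories persists when the gauge parameters are local functions of the fields and the gauge fixing contains any derivatives and auxiliary fields. It is also not specific to Lorentz covariance. A branch of gauge modes through zero momentum can carry a localized residual transformation only if it is a hyperplane. In the absence of a mass scale, this leaves the dispersion relations of the axial gauges, and that of the temporal gauge if rotations are preserved.

In the covariant gauges (\ref{eq:f}), the only local parameters built from the potential are the constants, and the ghost adds exactly one more, that of the BRST transformations. The Nakanishi-Lautrup field cannot be made free by a local dressing.

These statements concern formal power series around vanishing fields, and Theorem 2 refers to the pure Yang-Mills theory at $B=\bar c=0$. They do not exclude non-local symmetries such as (\ref{eq:hata}), nor symmetries which have no perturbative expansion.

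\end{document}
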